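\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\X}{\mathcal X}
\newcommand{\Y}{\mathcal Y}
\newcommand{\M}{\mathcal M}
\newcommand{\ii}{\mathbf i}
\newcommand{\ve}{\varepsilon}
\newcommand{\vp}{\varphi}
\newcommand{\p}{\partial}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\diag}{\operatorname{diag}}

\begin{document}

\title[Inverse Jacobian multipliers via a counterterm]{Inverse Jacobian multipliers and centers on center manifolds: a short proof via a counterterm}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{34A34, 37C10, 34C14, 37G05}
\keywords{Inverse Jacobian multiplier; center; focus; counterterm; Hopf bifurcation.}

\begin{abstract}
We give a short proof of Zhang's theorem that characterizes centers on two dimensional center manifolds in $\R^n$ by analytic inverse Jacobian multipliers. It consists of one application of the contraction principle and the comparison of one Taylor coefficient. We then prove the two companion theorems, on $C^\infty$ multipliers and on the cyclicity of a focus, from textbook tools.
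\end{abstract}

\maketitle

\section{Background and statement of the main results}

A singularity of a planar analytic system with eigenvalues $\pm\ii$ is a center or a focus. Poincar\'e told the two cases apart by a first integral, and Reeb \cite{Re} by an integrating factor.

\smallskip
\noindent{\bf Reeb center Theorem}. {\it Such a singularity is a center exactly when some local analytic inverse integrating factor does not vanish there.}
\smallskip

In $\R^n$, $n\ge3$, the corresponding question concerns real analytic systems
\begin{equation}\label{sys}
\dot x=-y+f_1,\qquad \dot y=x+f_2,\qquad \dot z=Az+(f_3,\ldots,f_n)^{tr},
\end{equation}
where $z=(z_3,\ldots,z_n)^{tr}$, $f_j=O(|(x,y,z)|^2)$, and $A$ has no eigenvalue on the imaginary axis. Let $\X$ be the vector field of \eqref{sys}. A {\it center manifold} $\M^c$ is a locally invariant $C^1$ surface tangent at the origin to the plane $P=\{z=0\}$. An {\it inverse Jacobian multiplier}, or {\it multiplier} for short, is a function $J$ with
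\[
\X(J)=J\dv\X .
\]
The case $n=3$ was settled in \cite{BGM12}.

\smallskip
\noindent{\bf Buic\u a, Garc\'ia and Maza center--focus Theorem}. {\it Let $n=3$. The origin is a center on $\M^c$ exactly when there is an analytic multiplier with lowest order term $z$. At a focus there is a $C^\infty$ multiplier with lowest order term $z(x^2+y^2)^l$, $l\ge2$.}
\smallskip

Zhang \cite{Zh} treated arbitrary $n$. Let $\lambda=(\ii,-\ii,\lambda_3,\ldots,\lambda_n)$ be the eigenvalues at the origin, let $e_j$ be the unit vectors, and put
\[
\mathcal R=\{k\in\mathbb Z^n:\ \langle k,\lambda\rangle=0,\ k+e_j\in\mathbb Z_+^n\text{ for some }j\ge3\},
\]
where $\mathbb Z_+=\{0,1,2,\ldots\}$. The hypothesis of \cite{Zh} is
\[
(H)\qquad \mathcal R\text{ is one dimensional, and $A$ is diagonalizable over }\mathbb C.
\]
The quantifier on $j$ is left implicit in \cite{Zh}, but it has to be ``for some''. Otherwise $(H)$ would admit the center $\dot x=-y$, $\dot y=x$, $\dot z_3=z_3$, $\dot z_4=2z_4+z_3^2$. This has no multiplier $J=z_3z_4+\cdots$, because $z_3^3$ has coefficient $1$ in $\X(J)-3J$.

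As in \cite{Zh}, we take $A$ in real Jordan form with its $m\ge0$ complex pairs listed first. Put
\[
W(z)=\prod_{j=0}^{m-1}\big(z_{3+2j}^2+z_{4+2j}^2\big)\prod_{j=3+2m}^n z_j .
\]
The next three theorems are those of \cite{Zh}. The first is our main concern.

\begin{theorem}\label{t1}
Suppose that $(H)$ holds and that $\re\lambda_3,\ldots,\re\lambda_n$ have the same sign.
\begin{itemize}
\item[$(a)$] The origin is a center on $\M^c$ if and only if \eqref{sys} has a local analytic multiplier
\begin{equation}\label{Jc}
J=W(z-p)\,V,
\end{equation}
where $p=(p_3,\ldots,p_n)=O(|(x,y,z)|^2)$ and $V(0)=1$.
\item[$(b)$] If such a $J$ exists, then $\M^c$ is unique, is analytic, and lies in $J^{-1}(0)$.
\end{itemize}
\end{theorem}

At a focus no sign condition is needed.

\begin{theorem}\label{t2}
Suppose that $(H)$ holds and that the origin is a focus on $\M^c$.
\begin{itemize}
\item[$(a)$] System \eqref{sys} has a local $C^\infty$ multiplier
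\begin{equation}\label{Jf}
J=W(z-p)\,\varrho^{\,l}h(\varrho)\,V,\qquad \varrho=(x-q_1)^2+(y-q_2)^2,
\end{equation}
where $l\ge2$, all the functions are $C^\infty$, $p,q_1,q_2=O(|(x,y,z)|^2)$, and $h(0)=V(0)=1$.
\item[$(b)$] The set $J^{-1}(0)$ contains a $C^\infty$ center manifold.
\end{itemize}
\end{theorem}

The exponent $l$ is the {\it vanishing multiplicity} of $J$. A {\it perturbation} of $\X$ is an analytic family $\X_\ve$, with finitely many parameters, such that $\X_0=\X$, $\X_\ve(0)=0$, and the eigenvalues near $\pm\ii$ have the form $\alpha(\ve)\pm\ii$. For $n=3$ the following result goes back to \cite{BGM14}.

\begin{theorem}\label{t3}
Under the hypotheses of Theorem \ref{t2}, let $l$ be the vanishing multiplicity of any multiplier \eqref{Jf}. Then the origin has cyclicity $l-1$. That is, at most $l-1$ limit cycles bifurcate from it in any perturbation, and $l-1$ do so in some perturbation.
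\end{theorem}

In \cite{Zh}, necessity in Theorem \ref{t1} comes from two successive normalizations. The first rests on a formal integrability criterion and on Bibikov's convergence theorems \cite{Bi}, and the second needs a further convergence argument. Sufficiency comes from building an inverse integrating factor on an invariant surface, and then applying Poincar\'e's center theorem and Sijbrand's theorems on center manifolds \cite{Si}.

We use none of these steps. The only resonant term that obstructs convergence is the radial one, and we leave it outside the conjugacy as a counterterm $b$. The resulting equation is solved by a contraction, for centers and foci alike (Lemma \ref{l1}). If $b\equiv0$, the system is in normal form and the theorem can be read off. If $b\not\equiv0$, its first coefficient excludes both a center and a multiplier \eqref{Jc} (Lemma \ref{l2}).

The ingredients have a history. Counterterms appear in Moser \cite{Mo} and, for resonant singularities, in \'Ecalle and Vallet \cite{EV}. Compensating a derivative by a large divisor is the mechanism of the classical majorant proofs \cite{SM,Bi}. Far more general convergence results belong to Bruno's theory \cite{Br}; see \cite{RW,MP} for recent work. The multipliers of the normal forms are those of \cite{BGM12,Zh}. Lemma \ref{l5} is a case of Belitskii's theorem \cite{Be}, which \cite{Zh} quotes. We prove it using Levinson's choice of integration limits \cite{Le} and the limit method of Sternberg and Nelson \cite{St,Ne}. The final count of limit cycles is the classical one, compare \cite{Ta}.

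Section \ref{s2} contains the whole proof of Theorem \ref{t1}. Section \ref{s3} deals with the focus.

\section{Proof of Theorem \ref{t1}}\label{s2}

\subsection{Preparation to the proof}

Use the coordinates $w_1=x+\ii y$, $w_2=x-\ii y$, together with $z_j\pm\ii z_{j+1}$ for each complex pair and $z_j$ for each real eigenvalue. Writing vector fields as columns, we have
\[
\X=Lw+f(w),\qquad L=\diag(\lambda),\qquad f=O(|w|^2).
\]
A series is {\it real} if it is real in the coordinates $(x,y,z)$. Note that $W=w_3\cdots w_n$, and put
\[
\rho=w_1w_2=x^2+y^2,\qquad E=(w_1,w_2,0,\ldots,0)^{tr}.
\]

A term $w^ke_j$ is {\it resonant} if $\delta_{kj}=\langle k,\lambda\rangle-\lambda_j$ vanishes. This means $k-e_j\in\mathcal R$ if $j\ge3$, and $k+e_{3-j}\in\mathcal R$ if $j\le2$. By $(H)$, $\mathcal R$ consists of multiples of $e_1+e_2$. So the resonant terms are exactly $\rho^dw_je_j$, $d\ge0$.

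The letter $N$ will always denote a real vector field of the form
\[
N=\big(\Lambda_1(\rho)w_1,\ldots,\Lambda_n(\rho)w_n\big)^{tr},\qquad \Lambda_j(0)=\lambda_j,\quad \Lambda_2=-\Lambda_1 .
\]
It satisfies $N(\rho)=0$ and $\dv N=\sum_{j\ge3}\Lambda_j$. Hence
\begin{equation}\label{mon}
N(w^k)-w^k\dv N=\Big((k_1-k_2)\Lambda_1(\rho)+\sum_{j\ge3}(k_j-1)\Lambda_j(\rho)\Big)w^k,
\end{equation}
which vanishes when $w^k=\rho^dW$.

The equation $\X(J)=J\dv\X$ says that the flow preserves $J\,\p_1\wedge\cdots\wedge\p_n$. So a change of variables $\Phi$ transforms multipliers by
\begin{equation}\label{rule}
J\longmapsto (J\circ\Phi)/\det D\Phi ,
\end{equation}
where $D\Phi$ is the Jacobian matrix. If $\Phi=w+O(|w|^2)$, the lowest order term of $J$ is unchanged.

\begin{lemma}\label{l1}
Under the hypotheses of Theorem \ref{t1} there are real analytic germs $\Phi=w+O(|w|^2)$, $N$ and $b$, with $b(0)=0$, such that
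\begin{equation}\label{ct}
\X\circ\Phi=D\Phi\,N+b(\rho)E .
\end{equation}
\end{lemma}

\begin{proof}
Let $\nu(k)=|k_1-k_2|+k_3+\cdots+k_n$. By the sign condition, $\ii t+\sum_{j\ge3}t_j\lambda_j$ has no zero on the compact set $|t|+\sum t_j=1$, $t\in\R$, $t_j\ge0$. Thus $|\langle k,\lambda\rangle|\ge c\,\nu(k)$ on $\mathbb Z_+^n$ for some $c>0$. Since $\delta_{kj}$ takes finitely many values when $\nu(k)$ is bounded, there is a $C$ with
\begin{equation}\label{div}
1+\nu(k)\le C|\delta_{kj}|\qquad\text{whenever }\delta_{kj}\ne0 .
\end{equation}

Let $\|\cdot\|$ be the sum of the moduli of all coefficients of a series. This norm is submultiplicative. Let $\mathcal B$ be the Banach space of vector series $\psi=\sum_{|k|\ge2,\,j}\psi_{kj}w^ke_j$ of finite norm. Write the resonant part of $\psi$ as $\sum a_j(\rho)w_je_j$, and define
\[
\vp_\psi=\sum_{\delta_{kj}\ne0}\frac{\psi_{kj}}{\delta_{kj}}\,w^ke_j,\qquad
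b_\psi=\frac{a_1+a_2}2,\qquad G_\psi=\sum_j a_jw_je_j-b_\psi E .
\]
These depend linearly on $\psi$, and
\[
\psi=D\vp_\psi\,Lw-L\vp_\psi+G_\psi+b_\psi E .
\]
Therefore $\Phi=w+\vp_\psi$, $N=Lw+G_\psi$ and $b=b_\psi$ solve \eqref{ct} if and only if
\[
\psi=T(\psi):=f(w+\vp_\psi)-D\vp_\psi\,G_\psi .
\]

We have $G_\psi=\sum g_j(\rho)w_je_j$ with $g_2=-g_1$ and $\|g_j\|\le\|\psi\|$. So differentiation along $G_\psi$ multiplies $w^k$ by $(k_1-k_2)g_1+\sum_{j\ge3}k_jg_j$, a series of norm at most $\nu(k)\|\psi\|$. Now \eqref{div} gives
\begin{equation}\label{est}
\|\vp_\psi\|\le C\|\psi\|,\qquad \|D\vp_\psi\,G_{\psi'}\|\le C\|\psi\|\,\|\psi'\| .
\end{equation}

Write $f=\sum c_kw^k$. On the unit ball of $\mathcal B$, the size and the Lipschitz constant of $\vp\mapsto f(w+\vp)$ are at most $\eta=\sum|k|2^{|k|}\|c_k\|$. A dilation replaces $f$ by $f(\tau w)/\tau$ and does not affect the statement, so we may assume $\eta\le1/(8C)$. On the ball $\|\psi\|\le1/(4C)$, the estimates \eqref{est} then give
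\[
\|T(\psi)\|\le\frac1{8C}+\frac1{16C},\qquad \operatorname{Lip}T\le\frac18+\frac12 .
\]
Hence $T$ has a fixed point in this ball, and $\Phi$, $N$, $b$ converge on the unit polydisc. They are real, because $T$ preserves real series and the fixed point is the limit of the iterates of $0$.
\end{proof}

The second lemma does not use the sign condition.

\begin{lemma}\label{l2}
Suppose that
\begin{equation}\label{foc}
\X=N+\beta\rho^{l-1}E+O(|w|^{2l}),\qquad \beta\in\R\setminus\{0\},\quad l\ge2 .
\end{equation}
\begin{itemize}
\item[$(a)$] The origin is a focus on every center manifold.
\item[$(b)$] If a $C^\infty$ multiplier has lowest order term $\rho^sW$, $s\ge0$, then $s=l$.
\end{itemize}
\end{lemma}

\begin{proof}
$(a)$ Put $w_1=re^{\ii\theta}$. On a center manifold $|w|=O(r)$, so
\begin{equation}\label{pol}
\dot r=\beta r^{2l-1}+O(r^{2l}),\qquad \dot\theta=1+O(r).
\end{equation}

$(b)$ With $Z=\X-N$ we have
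\[
\big[N(J)-J\dv N\big]+\big[Z(J)-J\dv Z\big]=0 .
\]
The Taylor series of the first bracket contains no monomial $\rho^dW$. Indeed, by \eqref{mon} it could only come from a monomial of $J$ of the same type, and those are annihilated. Since $E(\rho^sW)=2s\rho^sW$ and $\dv(\rho^{l-1}E)=2l\rho^{l-1}$, the second bracket equals $2\beta(s-l)\rho^{s+l-1}W$ plus terms of higher degree. Hence $s=l$.
\end{proof}

\subsection{Proof of Theorem \ref{t1}}

In the coordinates given by Lemma \ref{l1},
\[
\X=N+b(\rho)(D\Phi)^{-1}E .
\]
So either $\X=N$, or \eqref{foc} holds with $\beta\rho^{l-1}$ the first nonzero term of $b$.

$(a)$ {\it Sufficiency.} A multiplier \eqref{Jc} has lowest order term $W$, so Lemma \ref{l2}$(b)$ with $s=0$ forces $\X=N$. Then $\rho$ is constant on orbits and $w_j(t)=e^{\Lambda_j(\rho)t}w_j(0)$. Near the origin, $P$ is therefore filled with periodic orbits. Any center manifold is a graph over a small disc $\rho\le\rho_0$, so its orbits stay on it and are bounded for all $t\in\R$. Since $\re\Lambda_j(\rho)\ne0$ for $j\ge3$, they lie in $P$. Thus $\M^c=P$ near the origin, and the origin is a center.

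{\it Necessity.} If the origin is a center on $\M^c$, then Lemma \ref{l2}$(a)$ forces $\X=N$. By \eqref{mon}, $W$ is a multiplier. By \eqref{rule}, it becomes $(W\circ\Phi^{-1})/\det D(\Phi^{-1})$ in the original coordinates, and this has the form \eqref{Jc}.

$(b)$ We have seen that $\X=N$ and that the only center manifold is $P$, which is the analytic surface $\Phi(P)$ in the original coordinates. Along a small periodic orbit in $P$ we have $\dot J=J\sum_{j\ge3}\Lambda_j(\rho)$. The sum is a constant close to $\operatorname{trace}A\ne0$, so periodicity gives $J=0$. \qed

\section{Proof of Theorems \ref{t2} and \ref{t3}}\label{s3}

\subsection{Preparation to the proof}

From now on $(H)$ holds and the origin is a focus on $\M^c$. {\it Smooth} means $C^\infty$, and a smooth function is {\it flat} on a set if it vanishes there with all its derivatives. We use three standard facts.

\begin{itemize}
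\item {\it Poincar\'e--Dulac theorem} \cite{Bi}. A real formal change $w+\vp$, where $\vp=O(|w|^2)$ has no resonant terms, removes all nonresonant terms of $\X$.
\item {\it Borel's lemma.} Near the origin, the normal derivatives of all orders of a smooth function along a linear subspace can be prescribed as arbitrary smooth functions on a fixed ball of that subspace.
\item {\it Center manifold theorem} \cite{Si,Va}. Every center manifold contains all periodic orbits close enough to the origin. For a perturbation $\X_\ve$ and finite $k\ge2$, there are locally invariant surfaces $z=\gamma(x,y,\ve)$, with $\gamma\in C^k$ and $\gamma(x,y,0)=O(\rho)$, which for small $\ve$ contain all singularities and periodic orbits of $\X_\ve$ lying in a fixed neighborhood of the origin.
\end{itemize}

Splitting the resonant terms as in Lemma \ref{l1}, we write the formal normal form of $\X$ as $N+b(\rho)E$.

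\begin{lemma}\label{l3}
The series $b$ is not zero. Thus $b=\beta\rho^{l-1}+\cdots$ with $\beta\ne0$ and $l\ge2$.
\end{lemma}

\begin{proof}
Suppose $b=0$. Then the normalization $\Phi$ solves \eqref{ct} formally, so it comes from a formal fixed point $\psi$ of $T$. The restriction $\psi|_P$ is fixed by the map $T_0(\psi)=T(\psi)|_P$, acting on vector series in $w_1,w_2$. This map has only one formal fixed point, since each homogeneous part of $T_0(\psi)$ depends only on lower parts of $\psi$. For monomials in $w_1,w_2$ we have $|\langle k,\lambda\rangle|=\nu(k)$, so \eqref{div} holds without the sign condition. The contraction of Lemma \ref{l1} therefore applies to $T_0$, and $\Phi|_P$ and $\Lambda_1$ converge. Then $\Phi|_P$ maps small circles onto periodic orbits. These lie on $\M^c$, which is impossible at a focus.
\end{proof}

In the next two lemmas $\Y=N+b(\rho)E$ is a smooth field with $\Lambda_1\equiv\ii$ and $b=\beta\rho^{l-1}+O(\rho^l)$, $\beta\ne0$. On $P$ it reads $\dot u=(\ii+b(\rho))u$, where $u=w_1$.

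\begin{lemma}\label{l4}
Let $\mathbb V$ be a finite product of copies of $\R$ and $\mathbb C$, and let $F:P\times\mathbb V\to\mathbb V$ be a smooth germ at $(0,0)$. Suppose that $F(u,0)$ is flat at $0$ and that $\p_\vp F(u,0)=B(\rho)+O(\rho^{l-1})$, with $B$ a smooth diagonal matrix. Then $D\vp\,\Y=F(u,\vp)$ has a smooth solution near $0\in P$ which is flat at $0$.
\end{lemma}

\begin{proof}
Write $u=e^{-s+\ii(\vartheta+t(s))}$, where $t'(s)=-1/b(e^{-2s})$. Then $\Y|_P=-b\,\p_s$. All derivatives of this change and of its inverse grow at most exponentially in $s$. So a function is smooth and flat at $u=0$ exactly when all its derivatives in $(s,\vartheta)$ are {\it rapidly decreasing}, that is, $O(e^{-Ks})$ for every $K$. The equation becomes
\[
\p_s\vp=c(s)\vp+Q(s,\vartheta,\vp),\qquad c=-B/b,\quad Q=-(F-B\vp)/b .
\]
Use the maximum norm on $\mathbb V$. For large $s$ and $|\vp|\le e^{-2ls}$ we have $|\p_\vp Q|\le M$ for some $M>0$, and all derivatives of $c$ and $Q$ grow at most exponentially. All derivatives of $Q(s,\vartheta,0)$ are rapidly decreasing.

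Since $b$ is not flat, each $\re c_j(s)$ has a limit in $[-\infty,\infty]$ as $s\to\infty$. Put $\sigma_j=s_0$ if the limit is $-\infty$, and $\sigma_j=\infty$ otherwise. For $s\ge s_0$ define
\[
(\Gamma g)_j(s,\vartheta)=\int_{\sigma_j}^s\exp\Big(\int_\sigma^sc_j\Big)g_j(\sigma,\vartheta)\,d\sigma,
\qquad \|g\|_\omega=\sup e^{\omega(s)}|g| .
\]
Call the weight $\omega$ {\it admissible} if $\re c_j+\omega'\le-2M$ when $\sigma_j=s_0$, and $\re c_j+\omega'\ge2M$ when $\sigma_j=\infty$. In that case $\|\Gamma g\|_\omega\le\|g\|_\omega/(2M)$.

Choose $K\ge2l$ and then $s_0$ so large that $Ks$ is admissible and $\|Q(\cdot,0)\|_{Ks}\le M$. Then $\vp\mapsto\Gamma Q(\cdot,\vp)$ is a contraction of the unit ball of this norm. Its iterates $\vp^{(i)}$, starting from $0$, converge to a solution $\vp$.

For every $K'>0$, the weight $Ks+K'\max(s-s_1,0)$ is admissible once $s_1$ is large. For all these weights and all $q\ge0$ we claim
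\[
\|\p_\vartheta^q\vp^{(i+1)}\|_\omega\le\tfrac12\|\p_\vartheta^q\vp^{(i)}\|_\omega+C_{q,\omega},
\]
so that $\p_\vartheta^q\vp^{(i)}$ is rapidly decreasing uniformly in $i$. For $q=0$ this follows from $|Q(\cdot,\vp)|\le M|\vp|+|Q(\cdot,0)|$. For $q\ge1$, note that $\Gamma$ commutes with $\p_\vartheta$. By the chain rule and induction on $q$, the difference $\p_\vartheta^q[Q(\cdot,\vp^{(i)})]-\p_\vp Q\,\p_\vartheta^q\vp^{(i)}$ is rapidly decreasing uniformly in $i$, which gives the claim.

By interpolation all $\vartheta$-derivatives of the iterates converge uniformly, so those of $\vp$ are continuous and rapidly decreasing. The differential equation gives the same for the remaining derivatives.
\end{proof}

\begin{lemma}\label{l5}
If $\X$ is smooth and $\X-\Y$ is flat at $0$, then a smooth change $\Phi=w+O(|w|^2)$ transforms $\X$ into $\Y$.
\end{lemma}

\begin{proof}
We first make $\X-\Y$ flat on $P$. For this we solve
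\[
D\vp\,\Y=\X(w+\vp)-\Y(w)
\]
by a formal series $\vp=\sum\vp_k(u)w_3^{k_3}\cdots w_n^{k_n}$ whose coefficients are smooth and flat at $0$. On $P$ we have $D\X=\diag(\Lambda_j(\rho))+O(\rho^{l-1})$. So Lemma \ref{l4}, with $\mathbb V=\mathbb C^{m+1}\times\R^{n-2-2m}=\R^n$, gives $\vp_0$. For $|k|\ge1$ the equation on $P$ is
\[
D\vp_k\,\Y=\Big(D\X(w+\vp_0)-\sum_{j\ge3}k_j\Lambda_j(\rho)\Big)\vp_k+r_k(u),
\]
where $r_k$ is determined by the terms of lower degree and is flat at $0$. Lemma \ref{l4} applies with $\mathbb V=\mathbb C^n$. These equations are linear, so their solutions continue along the orbits to one fixed disc. In each degree the terms together solve a real linear equation, so we may replace their sum by its real part. Borel's lemma gives a smooth $\vp$ with this expansion. After the change $w+\vp$, the difference $R=\X-\Y$ is flat on $P$.

Take a cutoff $0\le\chi\le1$ with small support, equal to $1$ near $0$. Replace $\Y$ by $Lw+\chi(\Y-Lw)$, $R$ by $\chi R$, and $\X$ by their sum. The flows $\X^t,\Y^t$ are now complete. By Gronwall's inequality, their derivatives of each positive order grow at most exponentially in $|t|$, uniformly in $w$. Along $\Y$ we have $\dot w_j=\tilde\Lambda_j(w)w_j$ with $\tilde\Lambda_j$ uniformly close to $\lambda_j$. The maps $\Phi_t=\X^{-t}\circ\Y^t$ are tangent to the identity at $0$, and
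\begin{equation}\label{wave}
\p_t\Phi_t=D\Phi_t\,\Y-\X\circ\Phi_t=-(D\X^{-t}\,R)\circ\Y^t .
\end{equation}

Let $S\supset P$ be the subspace on which the coordinates with $\re\lambda_j>0$ vanish. For $w\in S$, the distance from $\Y^t(w)$ to $P$ decays exponentially as $t\to+\infty$. The field $R$ has compact support and is flat on $P$. So at points of $S$, every derivative of the right side of \eqref{wave} decays faster than any exponential, locally uniformly. Hence all derivatives of $\Phi_t$ converge locally uniformly on $S$. Borel's lemma gives a smooth $\Phi$ having the limits as its derivatives on $S$, and by \eqref{wave} $D\Phi\,\Y-\X\circ\Phi$ is flat on $S$.

After this change and a new cutoff, $R$ is flat on $S$. As $t\to-\infty$, every orbit of $\Y$ approaches $S$ exponentially. The same estimate now holds at all points, so $\Phi_t$ converges with all derivatives on compact sets. By \eqref{wave} the limit satisfies $D\Phi\,\Y=\X\circ\Phi$.
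\end{proof}

\subsection{Proof of Theorem \ref{t2}}

$(a)$ By Lemma \ref{l3} and Borel's lemma, a smooth change $w+O(|w|^2)$ brings $\X$ to a smooth field $N+b(\rho)E$ plus a term flat at $0$. If $J$ is a multiplier of $\X$ and $a$ is a function, then $aJ$ is a multiplier of $a\X$. So we may divide $\X$ by the real function $\Lambda_1/\ii=1+O(\rho)$ and assume $\Lambda_1\equiv\ii$. By Lemma \ref{l5} we may then assume $\X=\Y$.

Put $J=\rho\,b(\rho)W/\beta=W\rho^lh(\rho)$, so that $h$ is smooth and $h(0)=1$. We have $N(J)=J\dv N$ and
\[
bE(J)=2(\rho b)'J=J\dv(bE).
\]
Thus $J$ is a multiplier of $\Y$. By \eqref{rule}, it yields a multiplier of the form \eqref{Jf} for the original system.

$(b)$ For any multiplier \eqref{Jf}, the smooth surface $z=p(x,y,z)$ is tangent to $P$ and lies in $J^{-1}(0)$. Near each of its points other than the origin, it is exactly the set where $J$ vanishes to order $n-2$. The flow multiplies $J$ by a positive function, so it preserves orders of vanishing. Hence the surface is locally invariant. \qed

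\subsection{Proof of Theorem \ref{t3}}

By Lemma \ref{l3}, truncating the formal normalization gives analytic coordinates in which \eqref{foc} holds. By Lemma \ref{l2}$(b)$, the integer $l$ in \eqref{foc} is the vanishing multiplicity of every multiplier \eqref{Jf}.

Restrict a perturbation $\X_\ve$ to the surfaces $z=\gamma(x,y,\ve)$, with $\gamma\in C^{2l}$. These contain the origin and all small periodic orbits. In polar coordinates, with $r$ of either sign, we obtain a scalar $2\pi$-periodic equation for $r(\theta)$ of class $C^{2l-1}$. Let $\Delta(r,\ve)$ be its displacement over $0\le\theta\le2\pi$. By \eqref{pol},
\[
\Delta(r,0)=2\pi\beta r^{2l-1}+O(r^{2l}).
\]
So $\p_r^{2l-1}\Delta\ne0$ near $(0,0)$, and by Rolle's theorem $\Delta(\cdot,\ve)$ has at most $2l-1$ small zeros. One of them is $r=0$. A small periodic orbit closes after one turn, because the return map is increasing, and it gives one positive and one negative zero. Hence there are at most $l-1$ such orbits.

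To attain the bound, take the perturbation
\[
\X_\ve=\X+\beta\Big(\prod_{j=1}^{l-1}(\rho-j\ve^2)-\rho^{l-1}\Big)E,\qquad \ve\in\R .
\]
Its linear part is $Lw+\alpha(\ve)E$ with $\alpha(\ve)$ real, so the eigenvalues have the required form. On its invariant surfaces, uniformly in $\ve$,
\[
\dot r=\beta r\prod_{j=1}^{l-1}(r^2-j\ve^2)+O(r^{2l}).
\]
For small $\ve\ne0$, $\dot r$ has a constant sign on each of the circles $r^2=(j-\frac12)\ve^2$, $j=1,\ldots,l$, and these signs alternate. The displacement $\Delta$ has the same signs at these radii, so it has $l-1$ positive zeros. The corresponding periodic orbits are isolated by the upper bound, and they shrink to the origin as $\ve\to0$. \qed

\end{document}
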